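\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{The}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}

\newcommand{\field}{\mathbb{F}}
\newcommand{\ol}{\overline}
\newcommand{\bN}{\overline{N}{}}
\newcommand{\bR}{\overline{R}}
\DeclareMathOperator{\tr}{tr}

\title[$SL_2(\mathbb{F}_p)$-Invariants of the Binary Cubic]
{The $SL_2(\mathbb{F}_p)$-Invariants of the Binary Cubic
by Restriction to a Hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For a prime $p>3$, Hobson and Shank found generators for the
$SL_2(\mathbb{F}_p)$-invariants of the binary cubic. We give a short,
self-contained proof of their theorem by determining the restriction of
the ring of invariants to a hyperplane. Neither Hilbert series nor SAGBI
bases are needed.
\end{abstract}

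\maketitle

\section{Introduction}

Let $\field$ be a field of characteristic $p>3$ and let $V$ be the space
of binary cubics
\[ a_0X^3+3a_1X^2Y+3a_2XY^2+a_3Y^3 , \]
so that $\field[V]=\field[a_3,a_2,a_1,a_0]$. To a row vector $v=(s,t)$
attach the linear form $\ell_v:=s^3a_3+3s^2ta_2+3st^2a_1+t^3a_0$. The
usual right action of $GL_2(\field)$ on $\field[V]$ is given by
$(\ell_v)g=\ell_{vg}$. In particular
$\sigma_t:=\left[\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right]$
fixes $a_0$, and
\begin{gather*}
(a_1)\sigma_t=a_1+ta_0,\qquad (a_2)\sigma_t=a_2+2ta_1+t^2a_0,\\
(a_3)\sigma_t=a_3+3ta_2+3t^2a_1+t^3a_0 ,
\end{gather*}
while
$\eta:=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$
sends $a_i$ to $(-1)^{3-i}a_{3-i}$. We write
\[ G:=SL_2(\field_p),\qquad q:=p-1,\qquad h:=q/2 . \]

The study of $\field[V]^G$ goes back to Dickson
\cite[Lecture III]{Dickson}. A generating set valid for all $p>3$ was
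obtained by Hobson and Shank \cite[Theorem 3.1]{HS}. Their proof, the
only one we know of, extends the generators to an infinite SAGBI basis
with the help of lead monomials computed by Shank \cite{Shank}. It then
counts monomials in many cases, separately for each residue of $p$ modulo
$3$, and matches the totals with a Hilbert series computed by Hughes and
Kemper \cite{HK}.

Our purpose is to prove the same theorem without counting. We set
$a_0=0$. Interpolation over $\field_p$ limits the terms that can occur in
the restriction of an invariant (Theorem~\ref{bound}). One induction
produces from the generators all such terms that contain the norm of
$a_3$, and the symmetry $\eta$ disposes of the others. The argument uses
no result of \cite{HS}, \cite{HK} or \cite{Shank}. The calculations it
shares with earlier work are credited, and proved, where they occur.

We now recall the invariants of \cite{HS}. The first two are the
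discriminant and an invariant of Dickson:
\begin{align*}
D&:=3a_2^2a_1^2-4a_3a_1^3-4a_2^3a_0+6a_3a_2a_1a_0-a_3^2a_0^2,\\
L&:=3(a_2^pa_1-a_2a_1^p)-(a_3^pa_0-a_3a_0^p).
\end{align*}
The classical seminvariants $d:=a_1^2-a_2a_0$ and
$e:=2a_1^3+a_0(a_3a_0-3a_2a_1)$ are fixed by every $\sigma_t$, and
expanding gives the syzygy
\begin{equation}\label{syz} e^2=4d^3-a_0^2D. \end{equation}

Let $B$ be the upper triangular subgroup of $G$, let
$P:=\{\sigma_t\mid t\in\field_p\}$, and put
$N:=\prod_{g\in P}(a_3)g$. Give $a_i$ the \emph{weight}
$2i-3\in\mathbb{Z}/q\mathbb{Z}$. A polynomial has weight $w$ exactly when
$\mathrm{diag}(\omega,\omega^{-1})$ multiplies it by $\omega^w$ for all
$\omega\in\field_p^*$. The $B$-invariants are therefore the
$P$-invariants of weight zero. Diagonal matrices over $\field_p$
normalise $P$, so $N$ has weight $3$. The weights of $d$ and $e$ are $-2$
and $-3$. Let $c$ be the additive order of $3$ modulo $q$. Thus $c=q/3$
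if $p\equiv1\pmod 3$, and $c=q$ if $p\equiv-1\pmod 3$.

For $H\le G$, write $\tr^H(f):=\sum_{g\in H}(f)g$. For a $B$-invariant
$f$, write $\tr_B^G(f)$ for the sum of $(f)g$ over representatives of the
cosets $Bg$. Set
\[ K:=-\tr^G(a_1^{q}),\qquad \delta:=\tr_B^G(N^c),\qquad
   \tilde e:=\tr_B^G(Ne) \]
and, when $p\equiv-1\pmod 3$, set $\tilde d:=\tr_B^G(N^{(p+1)/3}d)$.
Theorem~\ref{main} states that $\field[V]^G$ is generated by these
invariants together with $D$, $L$, $Na_0$ and an explicit list of
transfers.

\section{Preliminaries, restriction and admissible monomials}

A bar denotes the image in $\field[V]/(a_0)=\field[a_3,a_2,a_1]$. The
group $B$ acts on this ring. In it we put
\[ x:=a_1,\qquad y:=a_2,\qquad z:=y^2-\tfrac43xa_3,\qquad
   M:=\prod_{t\in\field_p}(y+tx)=y^p-x^qy. \]
Then $(y)\sigma_t=y+2tx$, and $x,z,M$ are algebraically independent
$P$-invariants of weights $-1,2,1$. Note that
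\begin{equation}\label{a3} a_3=\tfrac34\,(y^2-z)/x. \end{equation}
The symbol $\doteq$ means equality up to a non-zero scalar.

The first lemma is a form of \cite[2.4, 2.5]{HS}.

\begin{Lem}\label{restrict}
{\rm(a)} $Na_0$ is $G$-invariant, and it divides every $G$-invariant $f$
with $\ol f=0$.

{\rm(b)} Suppose that $j\ge1$ and $N^jf$ has weight zero. Then
$\ol{\tr^G(N^jf)}=-\bN^j\,\ol{\tr^P(f)}$. If $f$ is also $P$-invariant,
then $\ol{\tr_B^G(N^jf)}=\bN^j\,\ol f$.
\end{Lem}

\begin{proof}
The $p+1$ factors of $Na_0=\ell_{(0,1)}\prod_{t\in\field_p}\ell_{(1,t)}$
are pairwise non-proportional. Up to scalars in $\field_p^*$, the group
$G$ permutes them transitively, and the stabiliser of $a_0$ is $B$. So
$G$ acts on $Na_0$ by a character, which is trivial because $G$ is
generated by elements of order $p$. An invariant divisible by $a_0$ is
divisible by all $p+1$ factors. This proves (a).

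If $g\in G\setminus B$, then $(N)g=Na_0/(a_0)g$ is divisible by $a_0$.
Hence only elements of $B$ contribute to the sums in (b), and it remains
to note that $[B:P]=p-1$.
\end{proof}

Thus
\begin{equation}\label{images}
\begin{gathered}
\ol D=3x^2z,\qquad \ol L=3xM,\qquad \ol\delta=\bN^c,\\
\ol{\tilde e}=2\bN x^3,\qquad \ol{\tilde d}=\bN^{(p+1)/3}x^2 .
\end{gathered}
\end{equation}
One calculation gives the restrictions of all the other generators;
compare \cite[\S3]{Shank} and \cite[2.10, 2.11]{HS}.

\begin{Lem}\label{transfer}
Put $\theta_{i,l}:=\ol{\tr^P(a_3^{q-i}a_2^l)}$. Let $0\le i\le h$ and
$0\le b<h$.
\begin{enumerate}
\item[(a)] $\theta_{i,2b}\doteq x^iz^{h+b-i}+\lambda x^{q+i}z^{b-i}$ for
some $\lambda\in\field$. The second term is absent if $b<i$.
\item[(b)] $\theta_{i,2b+1}\doteq Mx^iz^{b-i}$ if $b\ge i$.
\item[(c)] $\ol K=z^h+x^q$.
\end{enumerate}
\end{Lem}

\begin{proof}
The sum $\sum_{t\in\field_p}t^k$ vanishes unless $k$ is a positive
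multiple of $q$, when it equals $-1$. So for $n<3q$,
\[ T_n:=\sum_{t\in\field_p}(y+tx)^n
   =-\binom nq x^qy^{n-q}-\binom n{2q}x^{2q}y^{n-2q}. \]
Reducing the binomial coefficients modulo $p$, we find that the only
non-zero sums in this range are
\[ T_q=-x^q,\qquad T_{2q}=-x^{2q},\qquad T_{2q+1}=-x^qM. \]
By \eqref{a3},
\[ \theta_{i,l}=\left(\frac{3}{4x}\right)^{q-i}\,
   \sum_{k=0}^{q-i}\binom{q-i}{k}(-z)^{q-i-k}\,T_{2k+l}. \]
Here no binomial coefficient vanishes, and $2k+l<3q$ for $l<q$. If
$l=2b$, the contributions come from $k=h-b$ and, when $b\ge i$, from
$k=q-b$. If $l=2b+1$, only $k=q-b$ contributes. This gives (a) and (b).

Since $\binom qk=(-1)^k$ in $\field$, we also get
$\theta_{0,0}=-z^h-x^q$. Now
$\tr^B(a_1^q)=-\sum_t(a_1+ta_0)^q=a_0^q$. Therefore $-K$ is the sum of
the $q$th powers of the factors of $Na_0$, that is,
$-K=a_0^q+\tr^P(a_3^q)$. This gives (c).
\end{proof}

We turn to the restriction of an arbitrary $P$-invariant. The next two
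lemmas are classical. The first concerns the modular seminvariants of a
quadratic (see \cite{Dickson} and \cite[\S2]{HS2}), and the second the
ordinary seminvariants of a cubic. Both use the following remark.
\begin{itemize}
\item[$(*)$] Let $u_1,\dots,u_n$ be polynomials that are linearly
independent modulo a variable $v$. If $\sum c_iu_i$ is a polynomial and
$c_i\in\field[v,v^{-1}]$, then every $c_i$ lies in $\field[v]$.
\end{itemize}
Otherwise, multiplying by the least power of $v$ that clears the
denominators and setting $v=0$ would give a linear dependence.

\begin{Lem}\label{quadratic}
{\rm(a)} $M^2=z(z^h-x^q)^2+\frac43x^p\bN$.

{\rm(b)} If $f\in\field[a_3,a_2,a_1]^P$ has degree less than $p$ in
$a_3$, then $f\in\field[x,z,M]$.
\end{Lem}

\begin{proof}
Adjoin $\zeta$ with $\zeta^2=z$. By \eqref{a3},
\[ \tfrac43x^p\bN=\prod_{t\in\field_p}(y-\zeta+tx)(y+\zeta+tx)
   =M^2-(\zeta^p-x^q\zeta)^2, \]
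which is (a).

For (b), use \eqref{a3} to write $f=\sum_{b<p}f_bz^b$ with
$f_b\in\field[x^{\pm1},y]$. Divide repeatedly by $M$ to get
$f_b=\sum_lf_{bl}M^l$ with $\deg_yf_{bl}<p$. These expansions are unique,
so each $f_{bl}$ is $P$-invariant. It therefore takes the same value at
the $p$ points $y=tx$, and so lies in $\field[x^{\pm1}]$. Modulo $x$, the
products $z^bM^l$ with $b<p$ become the distinct powers $y^{2b+pl}$. Now
apply $(*)$.
\end{proof}

\begin{Lem}\label{cubic}
If $f\in\field[V]$ satisfies $(f)\sigma_t=f$ for an indeterminate $t$,
then $\ol f\in\field[x^2,x^3,x^2z]$.
\end{Lem}

\begin{proof}
Taking $t=-a_1/a_0$ gives
\[ f(a_3,a_2,a_1,a_0)=f(e/a_0^2,\,-d/a_0,\,0,\,a_0). \]
By \eqref{syz}, $f$ is then an $\field[a_0^{\pm1}]$-combination of the
products $d^ie^\varepsilon D^b$ with $\varepsilon\in\{0,1\}$. Up to
non-zero scalars, these restrict to the distinct monomials
$x^{2i+3\varepsilon}(x^2z)^b$. Apply $(*)$ and set $a_0=0$.
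\end{proof}

Let $\Gamma:=\{0,2,3,4,\dots\}$. The algebra $\field[x^2,x^3,x^2z]$ is
spanned by the $x^az^b$ with $a-2b\in\Gamma$. We call the following
monomials, where $a,b\ge0$, \emph{admissible}:
\[ \text{all } Mx^az^b,\qquad\text{and those } x^az^b
   \text{ with } a+b\ge h \text{ or } a-2b\in\Gamma . \]

The next theorem takes the place of the Hilbert series. It reflects the
fact that $\field[V]^P$ is generated by $N$, transfers and classical
seminvariants (Shank \cite{Shank}; see Wehlau \cite{Wehlau} for arbitrary
representations of $P$). We do not use that fact.

\begin{The}\label{bound}
If $f\in\field[V]^P$, then $\ol f$ is a linear combination of products
$\bN^j\mu$ with $j\ge0$ and $\mu$ admissible.
\end{The}

\begin{proof}
As $N$ is monic of degree $p$ in $a_3$, there is a unique expansion
$f=\sum f_jN^j$ with $\deg_{a_3}f_j<p$, and uniqueness makes each $f_j$
invariant under $P$. So we may assume that $\deg_{a_3}f<p$. By
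Lemma~\ref{quadratic}(b), $\ol f$ is a combination of monomials
$M^lx^az^b$. Those with $l\ge1$ have the required form by
Lemma~\ref{quadratic}(a), since $z(z^h-x^q)^2$ and $x^p$ lie in the ideal
$(x,z)^h$ of $\field[x,z]$. It remains to prove that
\begin{center}
if $x^az^b$ occurs in $\ol f$ and $a+b<h$, then $a-2b\in\Gamma$.
\end{center}

Among all counterexamples $(f,a,b)$ choose one with $b$ minimal. We may
take $f$ homogeneous of degree $a+2b$. This degree is less than $p$, so
$\ol f\in\field[x,z]$. The operator $\partial/\partial a_3$ commutes with
$P$ and with restriction, and it sends $x^az^b$ to
$-\frac43b\,x^{a+1}z^{b-1}$. If $2b-a>3$, then $0<b<p$ and
$(\partial f/\partial a_3,\,a+1,\,b-1)$ is a smaller counterexample.
Hence $2b-a\le3$, and
\[ k:=a+4b=2(a+b)+(2b-a)\le(p-3)+3=p. \]
Equality would give $a=2b-3$ and $p=6b-3$, which is impossible. So $k<p$.

Give $a_i$ the \emph{index} $i\in\mathbb{Z}$. Then $x$ and $z$ have
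indices $1$ and $4$, and $x^az^b$ has index $k$. For
$\omega\in\field_p^*$, the matrix $\mathrm{diag}(\omega,1)$ normalises
$P$ and multiplies $a_i$ by $\omega^i$. Hence the sum of the terms of $f$
whose index is congruent to $k$ modulo $q$ is again $P$-invariant.
Replace $f$ by this sum; $x^az^b$ still occurs in $\ol f$. Every term of
$f$ has index at most
\[ 3\deg f=k+2(a+b)<k+q, \]
and hence at most $k$. Thus $(f)\sigma_t-f$ has degree at most $k<p$ as a
polynomial in $t$. It vanishes for all $t\in\field_p$, so it is zero.
Lemma~\ref{cubic} now gives $a-2b\in\Gamma$, a contradiction.
\end{proof}

\section{Generators and their restrictions}

We can now prove the theorem of Hobson and Shank.

\begin{The}\label{main}
For $p>3$, the algebra $\field[V]^{G}$ is generated by $D$, $K$, $L$,
$\delta$, $Na_0$, $\tilde e$, by $\tilde d$ if $p\equiv-1\pmod3$, and by
the transfers below, where $m=2+\lfloor 3j/(p-1)\rfloor$ and congruences
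are modulo $3$.
\begin{enumerate}
\item $\tr^G\bigl(N^ja_2^{(m-1)(p-1)-3j}a_3^{p-1}\bigr)$, with
$1\le j\le\frac{p-4}3$ if $p\equiv1$, and $1\le j\le p-2$ if
$p\equiv-1$.
\item $\tr^G\bigl(N^ja_3^{p-1-j}\bigr)$, with
$1\le j\le\frac{p-4}3$ if $p\equiv1$, and $1\le j\le\frac{p-2}3$ if
$p\equiv-1$.
\item $\tr^G\bigl(N^ja_3^{p-2}a_2^{(m-1)(p-1)+3-3j}\bigr)$, with
$2\le j\le\frac{p-4}3$ if $p\equiv1$, and $2\le j\le p-2$,
$j\ne\frac{p+1}3,\frac{2p-1}3$, if $p\equiv-1$.
\item For $p\equiv-1$ only,
$\tr^G\bigl(N^ja_3^{(5p-7-3j)/3}a_2^2\bigr)$, with
$\frac{2p-1}3\le j\le p-2$.
\end{enumerate}
\end{The}

Write $R$ for the graded subalgebra generated by these invariants. We
first relabel the transfers. Put
\[ \tau_{i,l}:=\tr^G(N^ja_3^{q-i}a_2^l),\qquad
   \text{where } 1\le j\le c \text{ and } 3j\equiv3i-l\pmod q. \]
There is at most one such $j$, and there is one unless $3\mid q$ and
$3\nmid l$. Lemma~\ref{restrict} gives
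$\ol{\tau_{i,l}}=-\bN^j\theta_{i,l}$. The four families consist of those
$\tau_{i,l}$ that are defined and satisfy, respectively,
\[ \begin{array}{ll}
(1)\quad i=0,\ \ 0<l<q;\qquad\qquad & (2)\quad l=0,\ \ 0<3i<q;\\[2pt]
(3)\quad i=1,\ \ 4\le l<q; & (4)\quad l=2,\ \ 0<3i<q.
\end{array} \]
To see this, let $r=3j-(m-2)q$ be the remainder of $3j$ modulo $q$.
Family (1) uses all $j$ with $1\le j<c$, and has $l=q-r$. Family (3)
omits those with $r\le3$, and has $l=q+3-r$. In (2) we have $i=j$, and in
(4) we have $i=j-(2p-4)/3$.

In the proof of the next lemma, the treatment of powers of $x$ is the
restriction of the recursion in \cite[2.13]{HS}. The products in the
table also appear, through their lead monomials, in \cite[\S3]{HS}.

\begin{Lem}\label{realise}
If $\mu$ is admissible, $j\ge1$ and $\bN^j\mu$ has weight zero, then
$\bN^j\mu\in\bR$.
\end{Lem}

\begin{proof}
Since $\bN^c\in\bR$, we may assume that $j\le c$. Then $j$ is determined
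by the weight of $\mu$.

\smallskip\noindent\emph{Powers of $x$.}
By \eqref{images}, $\bR$ contains $u:=\bN x^3$. It also contains
$uz^h\doteq\ol D\,\ol{\tau_{1,0}}$, and hence $ux^q=u\ol K-uz^h$. The
identity $x^{2q}=\ol Kx^q-(x^2z)^h$ then shows that $ux^{nq}\in\bR$ for
all $n\ge0$.

Let $\mu=x^a$. Then $a\ne1$, and $a=3j-kq$ for an integer $k$. If $a=0$,
then $j=c$. If $k\le0$, then $\bN^jx^a=u^jx^{-kq}\in\bR$. Otherwise
$q\le kq<3j\le3c$, which forces $p\equiv-1\pmod3$ and $k\le2$. Now
$a-2k=3j-k(p+1)$ is a multiple of $3$ and is at least $-2$. So it equals
$3n$ with $n\ge0$, and $\bN^jx^a=u^n\bigl(\ol{\tilde d}\,\bigr)^k$.

\smallskip\noindent\emph{The induction.}
For the remaining $\mu$ we use induction on the exponent of $z$. Let
$\nu$ be admissible. If $\mu=x^2z\nu$, then $\mu\doteq\ol D\nu$. If
$\mu=z^h\nu$, then $\mu=\ol K\nu-x^q\nu$, and $x^q\nu$ is admissible. In
both cases the induction hypothesis applies. Call $\mu$ \emph{reduced} if
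it has neither form. We check below that every reduced $\mu$, other than
a power of $x$, appears in this table.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{|r|l|l|l|}\hline
 &\mu&\text{range}&\text{element of }R\\ \hline
1&Mx^a&a\ne0,2&Lf,\text{ where }\ol f=\bN^jx^{a-1}\\
2&Mx^2&&\tilde d\,\tau_{0,1}\\
3&Mz^b&0\le b<h&\tau_{0,2b+1}\\
4&Mxz^b&0<b<h-1&\tau_{1,2b+3}\\
5&Mxz^{h-1}&&\tau_{1,0}\,\tau_{0,1}\\ \hline
6&z^{h+s}&0<s<h&\tau_{0,2s}\\
7&xz^{h+s-1}&1<s<h&\tau_{1,2s}\\
8&x^iz^{h-i}&0<3i<q&\tau_{i,0}\\
9&x^iz^{h+1-i}&0<3i<q&\tau_{i,2}\\
10&x^{i+2}z^{h-i}&0<3i<q&\tilde d\,\tau_{i,0}\\ \hline
\end{array} \]
The element on the right is defined whenever it is needed. Indeed, if
$3\mid q$, then $3$ divides the weight of $\mu$. This excludes rows 2, 5,
9 and 10, and gives $3\mid l$ for the other $\tau_{i,l}$.

By \eqref{images} and Lemma~\ref{transfer}, the restriction of this
element is a non-zero multiple of $\bN^j\mu$, plus possibly a multiple of
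$\bN^jx^q\mu/z^h$ when $z^h$ divides $\mu$. (The exponent of $\bN$ is $j$
because the weight is zero and the exponent lies between $1$ and $c$; in
rows 2, 5 and 10 it is at most $(2p-1)/3$.) The monomial $x^q\mu/z^h$ is
admissible, so the extra term lies in $\bR$ by induction. Hence
$\bN^j\mu\in\bR$.

\smallskip\noindent\emph{The table is complete.}
If $Mx^az^b$ is reduced, then $b<h$, and either $a\le1$ or $b=0$. These
are rows 1--5.

Let $x^az^b$ be reduced, with $b>0$. Then $a-2b\notin\Gamma$, since
otherwise we could remove $x^2z$. Thus $s:=a+b-h\ge0$. If $a\le1$, then
$s<h$, or we could remove $z^h$. If $a\ge2$, then $s\le2$, or we could
remove $x^2z$. Also, $z^h$ and $x^2z^h$ are not reduced. So the monomial
lies in row 6 or 7, or has the shape of row 8, 9 or 10 for some $i>0$.
For these three shapes $a-2b$ equals
\[ 3i-q,\qquad 3i-q-2,\qquad 3i-q+2 . \]
Suppose that $3i\ge q$. If $3\mid q$, then only the first shape occurs,
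and $3i-q\in\{0,3,6,\dots\}$. If $3\nmid q$, then
$3i-q\in\{2,5,8,\dots\}$. Either way $a-2b\in\Gamma$, a contradiction.
Hence $3i<q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f\in\field[V]^G$ be homogeneous. It suffices to show that
$\ol f\in\bR$. For then, by Lemma~\ref{restrict}(a), $f$ differs from an
element of $R$ by $Na_0$ times an invariant of smaller degree, and we
conclude by induction on the degree.

By Theorem~\ref{bound}, $\ol f$ is a combination of products $\bN^j\mu$
of weight zero with $\mu$ admissible. Using Lemma~\ref{realise}, subtract
an element of $R$ from $f$ so that only terms with $j=0$ remain. A
monomial $x^az^b$ of weight zero has $a\equiv2b\pmod q$, so it is a power
of $x^2z$ times a power of $x^q$ or of $z^h$. A monomial $Mx^az^b$ of
weight zero has $a$ odd, so it is $xM$ times a monomial of the previous
kind. Put
\[ A:=\field[\ol D,\ol K],\qquad w:=z^h-x^q. \]
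Since $w^2=\ol K{}^2-4(x^2z)^h$ lies in $A$, we have
$\field[x^2z,x^q,z^h]=A+Aw$. Therefore
\[ \ol f=f_0+f_1w\qquad\text{with } f_0,f_1\in A+A\ol L\subseteq\bR . \]

Now set $a_3=0$ as well, so that $z$ becomes $y^2$. The element $\eta$
preserves the ideal $(a_0,a_3)$, and acts on the quotient $\field[x,y]$
by $x\mapsto y$, $y\mapsto-x$. It fixes the images of $\ol f$, $f_0$ and
$f_1$, which come from $G$-invariants, and it negates the image $y^q-x^q$
of $w$. So the image of $f_1$ is zero. But setting $a_3=0$ is injective
on $\field[x,z]+M\field[x,z]$: it is injective on each summand, and sends
the first to polynomials even in $y$ and the second to polynomials odd in
$y$. Hence $f_1=0$ and $\ol f=f_0\in\bR$.
\end{proof}

\section{Concluding Remarks}

The proof describes $\field[V]^G/(Na_0)$ explicitly. It is the sum of
$A+A\ol L$ and the span of the weight zero products $\bN^j\mu$ with
$j\ge1$ and $\mu$ admissible.

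This also determines the Noether number, that is, the least $n$ such that
$\field[V]^G$ is generated in degrees at most $n$. Hobson and Shank bound
it by $pc+4$, and report the computed values $22$ for $p=5$ and $16$ for
$p=7$ \cite[\S4]{HS}. For all other primes their bound is attained.

\begin{Cor}
For $p\ge11$, the Noether number of $\field[V]^G$ is $pc+4$. This equals
$p^2-p+4$ if $p\equiv-1\pmod3$, and $(p^2-p+12)/3$ if $p\equiv1\pmod3$.
\end{Cor}

\begin{proof}
A generator $\tau_{i,l}$ has degree $pj+q-i+l$ with $j<c$. This is less
than $pc$ unless $j=c-1$, in which case $l\equiv3i+3\pmod q$. So the
generator of largest degree is $\tau_{1,6}$, of degree $pc+4$.

The products $\bN^jM^\varepsilon x^az^b$ with $\varepsilon\in\{0,1\}$ are
linearly independent, since they have the distinct lead monomials
$a_3^{pj}a_2^{p\varepsilon+2b}a_1^a$ in the graded reverse lexicographic
order with $a_1<a_2<a_3$. By Lemma~\ref{transfer}, $\bN^{c-1}xz^{h+2}$
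occurs in $\ol{\tau_{1,6}}$. Suppose that $\tau_{1,6}$ is a polynomial in
invariants of smaller degree. By Theorem~\ref{bound}, this term then
occurs in a product $\bN^j\mu\cdot\bN^{j'}\mu'$, where $\mu$ and $\mu'$
are admissible and both factors have weight zero and positive degree.

If just one of $\mu,\mu'$ contains $M$, then so does the product. If both
do, then by Lemma~\ref{quadratic}(a) every term of the product has
$a+b\ge p>h+3$. So we may take $\mu=xz^b$ and $\mu'=z^{h+2-b}$.
Admissibility of $\mu$ gives $b\ge h-1$, and then admissibility of $\mu'$
gives $\mu'=1$, because $h>3$. Thus $j'$ is a positive multiple of $c$,
contradicting $j+j'=c-1$.
\end{proof}

\end{document}
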